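\documentclass[11pt]{article}
\usepackage[scale=0.72]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\hbar}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{Fractional monodromy in the joint spectrum\\ of quantum integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
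\maketitle

\begin{abstract}
For a quantum integrable system with $n$ degrees of freedom and a torus
symmetry of rank $n-1$, we prove that suitable multiple cells of the joint
spectrum can be carried across walls of critical values, and that their
holonomy is the fractional monodromy of the classical system. This establishes
the correspondence that Nekhoroshev, Sadovski\'i and Zhilinski\'i observed on
computed spectra of resonant oscillators. The singularities in the wall may be
arbitrarily degenerate, and the operators may be pseudodifferential or
Berezin--Toeplitz.

When the wall carries a single exceptional orbit, we compute the defect of the
spectral lattice exactly. It is the integer part of an affine function, whose
slope gives the stabilizer of the orbit and its action on the slice. This tells
precisely which cells pass.

We work out the case of the $p:-q$ resonance, where the holonomy is $1/pq$.
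\end{abstract}

\section{Introduction}

This article answers the following question: what happens to quantum numbers
when they cross a wall of critical values? Near a regular value of the momentum
map, the joint spectrum of a quantum integrable system is a deformed lattice.
One can pick a cell of this lattice and move it, step by step, along a loop of
regular values. Cushman and Duistermaat~\cite{CD} saw on the spherical pendulum
that the cell may come back sheared. V\~u Ng\d{o}c~\cite{VN} proved that, in
general, this shear is the classical monodromy of Duistermaat~\cite{Du}.

In 2002, Nekhoroshev, Sadovski\'i and Zhilinski\'i~\cite{NSZ1,NSZ2} went beyond
regular loops. In the $1:-2$ resonance, a line of critical values issues from
the image of the equilibrium, and every small loop around this point has to
cross it. On computed spectra they found that an elementary cell has no
unambiguous continuation through the line. A double cell does have one, and it
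comes back sheared by $1/2$. They called this \emph{fractional monodromy}. The
same effect occurs for coupled angular momenta~\cite{HFZ}, and it has been
interpreted in terms of rational lattice defects~\cite{Zh}.

The classical half of this picture has become a theory. The $1:-2$ resonance
was analysed in~\cite{NSZ2,ECS}, and higher resonances in~\cite{Ne,SMPJJ}.
Parallel transport of cycles through singular fibers was developed
in~\cite{Gi,BEL,EB}. Martynchuk and Efstathiou~\cite{ME} showed that, in the
presence of a circle action, fractional monodromy is the Euler number of a
Seifert fibration. The quantum half, which was the origin of the notion, has as
far as we know remained an observation. The regular Bohr--Sommerfeld rules say
nothing about the eigenvalues inside the wall, and a miscount by one would
change the answer. Singular rules are known for non-degenerate
singularities~\cite{CV}, but the singular fibers responsible for denominators
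larger than $2$ (the higher curled tori) are degenerate.

Let us describe the setting; precise definitions come in the next two sections.
The classical system is a proper map $F=(J,H):M\to\R^{n-1}\times\R$, where $J$
generates a torus action preserving $H$. Its quantization $(\hat J,\hat H)$ has
the same symmetry, so that the joint spectrum lies on vertical lines, which we
call \emph{columns}. A cell is moved in two ways.
\begin{enumerate}
\item Among regular values, it follows the lattice.
\item Across a wall, it is \emph{pushed}: each vertex is repeatedly replaced by
the next eigenvalue in its column.
\end{enumerate}
Both operations involve only the joint spectrum, counted with multiplicities.
The horizontal width of an edge of the cell is a character of the torus, which
we call its \emph{weight}. Informally, our main result reads as follows.

\begin{theo}[Theorem~\ref{theo:main}]
If the weight of an edge is trivial on the stabilizers of all points above the
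path, then for small $\h$ the transported edge does not depend on any choice,
and it is given by the classical parallel transport. In particular, quantum
fractional monodromy is well defined, and it equals classical fractional
monodromy.
\end{theo}

We also describe what happens to the other edges. Suppose that quantum numbers
$(j,\ell)$ are given on both sides of a wall, $j$ being the index of the
column. Continue $\ell$ from below by counting eigenvalues, and let
$\Delta_\h(j)$ be its discrepancy with the quantum number above the wall.

\begin{theo}[Theorem~\ref{theo:defect}]
If exactly one exceptional orbit lies above the point of crossing, then for
small $\h$
\[
\Delta_\h(j)=\lfloor \pair{r}{j}+b_\h\rfloor ,
\]
where $b_\h\in\R$, and $-2\pi r$ is the positive generator of the stabilizer of
this orbit. An edge passes the wall if and only if $\pair{r}{\nu}\in\Z$, where
$\nu$ is its weight.
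\end{theo}

These are equalities between integers, with no error term.

The closest earlier results are the following. The rules of Colin de Verdi\`ere
and V\~u Ng\d{o}c~\cite{CV}, for pseudodifferential operators with two degrees
of freedom, cover non-degenerate hyperbolic orbits with stabilizer $\Z/2\Z$.
For such walls they give much finer information on individual eigenvalues than
we do. Periodic terms caused by finite stabilizers are familiar from Kawasaki's
Riemann--Roch theorem~\cite{Ka}, and they appear in the work of
Charles~\cite{Ch3} on Toeplitz operators and symplectic reduction. We use none
of these results. From the literature we need only symbolic calculus and the
regular Bohr--Sommerfeld rules, the latter in the language of asymptotic
lattices of~\cite{DHV,LFV}.

Our proof never locates an eigenvalue inside the wall. We quantize a function
$a$ that transforms by a character $\nu$. The resulting operator sends the
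column $j$ to the column $j+\nu$, and on each side of the wall it translates the
lattice by the cohomology class of $d\arg a$. A Davis--Kahan
estimate~\cite{DK} turns this into an inequality between numbers of eigenvalues
in the two columns. If $a$ has no zero, the inequality can be reversed. If $a$
vanishes on an exceptional orbit, the inequality survives under H\"ormander's
bracket condition~\cite{Ho}, and integrality does the rest.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:classical} presents classical parallel transport in
terms of equivariant functions.
\item Section~\ref{sec:quantum} defines the transport of edges in the joint
spectrum and states the main results.
\item Section~\ref{sec:ladder} proves the comparison between two columns.
\item Section~\ref{sec:recover} deduces the main results.
\item Section~\ref{sec:example} treats the $p:-q$ resonance.
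\item The Appendix lists the properties of semiclassical operators that we use.
\end{itemize}

\begin{rema}
We assume that the torus symmetry is exact, as it is in the models
of~\cite{NSZ1,NSZ2,HFZ}. We also assume that the regular fibers on the two
sides of a wall are connected, although the fibers in between need not be.
Thus we do not treat the related notion of bidromy~\cite{SZ}, where two
superposed lattices merge.
\end{rema}

\section{Classical fractional monodromy}
\label{sec:classical}

\subsection{Symplectic preliminaries}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n\geq4$. We
write $\cX_f$ for the Hamiltonian vector field of $f$, and $\{f,g\}=\cX_fg$.
Signs are such that $\cX_\xi=\partial_x$ on $T^*\R$. Let
$\T=(\R/2\pi\Z)^{n-1}$. We identify $\nu\in\Z^{n-1}$ with the character
$t\mapsto e^{i\pair{\nu}{t}}$.

\begin{defi}
A \emph{system with torus symmetry} is a proper smooth map
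$F=(J,H):M\to\R^{n-1}\times\R$, where $J$ is the momentum map of an effective
$\T$-action and $H$ is invariant. A point $c=(x,y)$ is a \emph{good value} if it
is a regular value of $F$ and $\Lambda_c=F^{-1}(c)$ is non-empty and connected.
\end{defi}

\begin{ex}\label{ex:res}
Let $p,q$ be coprime positive integers. On $T^*\R^2$, put $z_k=x_k-i\xi_k$ and
$w=z_1^qz_2^p$. The $p:-q$ resonance is the system
\[
J=\tfrac p2|z_1|^2-\tfrac q2|z_2|^2,\qquad
H=\operatorname{Im}w+\tfrac12|w|^2 .
\]
The circle acts by $(z_1,z_2)\mapsto(e^{ipt}z_1,e^{-iqt}z_2)$.
\end{ex}

\begin{lemm}\label{lemm:slice}
Suppose that $\mu\in M$ has a finite stabilizer $\Gamma$. Then $dJ$ is onto at
$\mu$, and there is a symplectically orthogonal splitting $T_\mu M=E\oplus N$,
where $N\subset\ker dJ$ is a plane, such that $\Gamma$ acts trivially on $E$ and
faithfully on $N$. If $\Gamma$ is not trivial, then $\mu$ is a critical point
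of $F$.
\end{lemm}

\begin{proof}
The tangent space $O_\mu$ to the orbit is isotropic, of dimension $n-1$, and
fixed by $\Gamma$. Its symplectic orthogonal is $\ker dJ$. Choose a
$\Gamma$-invariant compatible complex structure on $T_\mu M$. Let $E$ be the
complex span of $O_\mu$, and $N$ its orthogonal. An element of $\Gamma$ acting
trivially on $N$ acts trivially on $T_\mu M$, hence on $M$, so it is the
identity. If $\Gamma$ is not trivial, the invariant form $dH$ vanishes on $N$,
and therefore on $\ker dJ=O_\mu\oplus N$.
\end{proof}

So $\Gamma$ is cyclic. If its order is $m\geq2$, the orbit of $\mu$ is called
\emph{exceptional}. We then choose a linear coordinate $z:N\to\C$ in which
$\Gamma$ acts by rotations and $\frac1i\{\bar z,z\}>0$. The \emph{positive
generator} of $\Gamma$ is the element that multiplies $z$ by $e^{2\pi i/m}$.

By the lemma, $\T$ acts freely on regular fibers. Hence, near a good value $c$,
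there are action coordinates of the form
\[
\bI(x,y)=(x,I(x,y)),\qquad \partial_yI>0,
\]
with angles $\theta_1,\dots,\theta_n$. The forms $d\theta_k$ identify
$L_c:=H^1(\Lambda_c;\Z)$ with $\Z^n$. We write $u=(\nu,s)\in\Z^{n-1}\times\Z$
for its elements. The \emph{weight} $\nu=\nu(u)$ and the class $e=(0,1)$ do not
depend on the choice of $I$. Neither does the vector
\begin{equation}\label{eq:v}
v_c(u)=d\bI(c)^{-1}u\in\R^n,
\end{equation}
whose components are the values of the form $\pair{u}{d\theta}$ on the fields
$\cX_{F_k}$. Along a path of good values, the groups $L_c$ are identified by
continuity.

\subsection{Equivariant functions near a wall}

\begin{defi}
A vertical segment $\sigma=\{x_0\}\times[y_-,y_+]$ is \emph{admissible} if its
endpoints $c_\pm=(x_0,y_\pm)$ are good values, $X=F^{-1}(\sigma)$ is connected,
and all points of $X$ have finite stabilizers. We denote by
$\cP\subset\Z^{n-1}$ the group of characters that are trivial on all these
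stabilizers.
\end{defi}

Nothing else is required of the critical points of $F$ in $X$. Fix such a
segment, and action coordinates near $c_-$ and $c_+$. By
Lemma~\ref{lemm:slice}, $X$ is a compact manifold with boundary
$\Lambda_{c_-}\cup\Lambda_{c_+}$. By the slice theorem, an exceptional orbit has
a neighborhood in $X$ of the form $\T\times_\Gamma D$, with $D$ a disc in $N$.
So there are finitely many exceptional orbits, and $\cP$ has finite index. The
quotient $S=X/\T$ is a compact connected oriented surface. Its two boundary
circles $C_\pm$, oriented by the flow of $H$, are homologous.

A \emph{function of weight $\nu$} is a function $a\in C_c^\infty(M;\C)$ that
satisfies $a(t\cdot\mu)=e^{i\pair{\nu}{t}}a(\mu)$ and has no zero on
$\partial X$. The class of $d\arg a$ in $L_{c_\pm}$ is of the form
$(\nu,s_\pm(a))$, and we put
\[
s(a)=s_+(a)-s_-(a).
\]
Clearly $s(aa')=s(a)+s(a')$ and $s(\bar a)=-s(a)$. If $a$ has weight $0$, then
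$s_\pm(a)$ is its degree along $C_\pm$. In that case $s(a)$ is, up to sign, the
algebraic number of zeros of $a$ in $S$.

\begin{lemm}\label{lemm:functions}
\begin{enumerate}
\item For every $\nu\in\cP$, there is a function of weight $\nu$ with no zero
in $X$.
\item Suppose that $X$ contains exactly one exceptional orbit $O$, with
stabilizer of order $m$. Let $\nu$ be a character equal to $e^{2\pi i/m}$ on the
positive generator. Then there is a function $a$ of weight $\nu$ whose zero set
in $X$ is $O$, which equals $e^{i\pair{\nu}{t}}z$ on $\T\times_\Gamma D$ near
$O$, and which satisfies $\frac1i\{\bar a,a\}>0$ on $O$.
\end{enumerate}
\end{lemm}

\begin{proof}
Near each exceptional orbit, define $a$ on $X$ by $a[t,z]=e^{i\pair{\nu}{t}}$
in the first case, and by $a[t,z]=e^{i\pair{\nu}{t}}z$ in the second. The
assumptions on $\nu$ make these formulas well defined.

Remove small invariant tubes around the exceptional orbits. What remains is a
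principal bundle over a connected surface $S'$, and equivariant functions on it
are sections of a line bundle over $S'$. Our section is prescribed, without
zero, near the union $C'$ of the new boundary circles. Since $S'$ has other
boundary circles, $H^2(S',C';\Z)=0$, and the section extends without zero.
Extend the resulting function from $X$ to $M$, with compact support, and average
it against the character $\nu$.

In the second case, at a point of $O$, the form $da$ transforms under $\Gamma$
by a non-trivial character. So it vanishes on $E$. On $N$ it equals $dz$, up to
a constant of modulus one. Hence $\{\bar a,a\}=\{\bar z,z\}$ there.
\end{proof}

\subsection{Parallel transport}

\begin{prop}\label{prop:r}
There is a unique $r\in\Q^{n-1}$ such that $s(a)=\pair{r}{\nu}$ for every
function $a$ of weight $\nu$ with no zero in $X$. Define
\[
T_\sigma:L_{c_-}\otimes\Q\to L_{c_+}\otimes\Q,\qquad
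T_\sigma(\nu,s)=(\nu,s+\pair{r}{\nu}).
\]
Then the pairs of boundary restrictions of classes in $H^1(X;\Z)$ are exactly
the pairs $(u,T_\sigma u)$ with $u\in L_{c_-}$ and $\nu(u)\in\cP$.
\end{prop}

\begin{proof}
If $a$ has no zero in $X$, its weight lies in $\cP$. If $a'$ is another such
function with the same weight, then $a\bar a'$ has weight $0$ and no zero in
$X$, so $s(a)=s(a')$. By Lemma~\ref{lemm:functions}, $s$ thus defines a
homomorphism $\cP\to\Z$, and this gives $r$.

Any class in $H^1(X;\Z)$ is represented by an invariant closed form. Such a form
is constant on the generators of the action, so it equals $d\arg a$ for an
equivariant $a$ with no zero. Conversely, the Poincar\'e dual of an arc from
$C_-$ to $C_+$ gives a class of weight $0$ restricting to $e$ at both ends.
Together with Lemma~\ref{lemm:functions}, this yields all the pairs.
\end{proof}

For $n=2$, Poincar\'e duality identifies $T_\sigma$ with the parallel transport
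of cycles of~\cite{EB,ME}.

\begin{defi}
A \emph{staircase path} $\gamma$ is a finite concatenation of paths of good
values and of admissible segments, the latter run in either direction. We denote
by $T_\gamma$ the composition of the corresponding transports, and by
$\cP_\gamma$ the intersection of the groups $\cP$ of its segments.
\end{defi}

This is not a serious restriction on the path.

\begin{lemm}
Let $B\subset F(M)$ be an open subset of $\R^n$ above which all fibers are
connected and all stabilizers are finite. Every path in $B$ with good endpoints
is homotopic in $B$, with fixed endpoints, to a staircase path.
\end{lemm}

\begin{proof}
Good values are open, because $F$ is proper. They are dense in each vertical
segment of $B$, by Sard's theorem applied to $H$ on a level set of $J$. After
subdividing and slightly moving the path, we may therefore assume that it lies
in an open box $U\times U'\subset B$. Every $x\in U$ has a neighborhood $U_x$
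such that $U_x\times\{y\}$ consists of good values for some $y\in U'$. Cover the
projection of the path by finitely many $U_x$, and join the resulting horizontal
pieces by vertical segments. These segments are admissible.
\end{proof}

The map $T_\gamma$ preserves the weight and the class $e$. So, when $\gamma$ is
a loop,
\begin{equation}\label{eq:E}
T_\gamma u=u+\pair{E_\gamma}{\nu(u)}\,e
\end{equation}
for a unique $E_\gamma\in\Q^{n-1}$. This is the \emph{classical fractional
monodromy}. For $n=2$ and a simple loop, it is proved in~\cite{ME} that, up to
an orientation convention, $E_\gamma$ is the Euler number of the Seifert
manifold $F^{-1}(\gamma)$. If the fixed points above the interior of $\gamma$
are isolated, with weights $(p_k,-q_k)$, this number is $\sum_k1/(p_kq_k)$. Our
proofs do not depend on these formulas.

\section{Quantum systems and their joint spectra}
\label{sec:quantum}

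A \emph{semiclassical operator} is either an $\h$-pseudodifferential operator,
on $\R^n$ or on a compact manifold, or a Berezin--Toeplitz operator on a compact
quantizable K\"ahler manifold; see the Appendix.

\begin{defi}
A \emph{quantum system with torus symmetry} is a family
$\hat F=(\hat J,\hat H)$ of $n$ commuting selfadjoint semiclassical operators
with the following properties.
\begin{enumerate}
\item Its principal symbol $F$ is a system with torus symmetry.
\item In the pseudodifferential case, $\sum_k\hat F_k^2$ is elliptic at infinity
for an order function that tends to infinity.
\item The joint spectrum of $\hat J$ is contained in $\h(\Z^{n-1}+\tau_\h)$ for
some $\tau_\h\in\R^{n-1}$.
\end{enumerate}
\end{defi}

The joint spectrum $\Sigma_\h$ of $\hat F$ is then discrete, with finite
multiplicities. The \emph{column} $j\in\Z^{n-1}$ is the part of $\Sigma_\h$ with
abscissa $\h(j+\tau_\h)$. We list it by increasing ordinate, repeating each
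point according to its multiplicity.

\subsection{Labellings near a good value}

We use the regular Bohr--Sommerfeld rules in the following form. They are due to
Charbonnel~\cite{Cha} for pseudodifferential operators and to Charles~\cite{Ch2}
for Berezin--Toeplitz operators; see also~\cite{DHV} and~\cite[Section~4.1]{LFV}.

\begin{theo}\label{theo:BS}
Let $c$ be a good value, with action coordinates $\bI$. There exist an open box
$Q$ centered at $c$ and a smooth map $g:Q\to\R^n$ such that the following holds
for small $\h$. The joint eigenvalues in $Q$ are simple, and there exist
$\kappa_\h\in\R^n$ and an injective map $\zeta:\Sigma_\h\cap Q\to\Z^n$ with
\[
\h\,\zeta(\lambda)=\bI(\lambda)+\kappa_\h+\h\,g(\lambda)+O(\h^2),
\]
uniformly in $\lambda$. Given a compact set $Q'\subset Q$, every integer point
of $\h^{-1}(\bI(Q')+\kappa_\h)$ is a value of $\zeta$ when $\h$ is small.
\end{theo}

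Shrink $Q$ so that each component of $g$ varies by less than $1/2$. The first
$n-1$ components of $\zeta(\lambda)$ then differ from the column index of
$\lambda$ by an integer vector whose components vary by less than $1$. This
vector is constant, and we normalize it to be zero. Thus
$\zeta(\lambda)=(j,\ell)$ when $\lambda$ is in column $j$.

An \emph{edge of type} $u\in L_c$ is a pair $(\lambda,\lambda')$ of eigenvalues
in $Q$ with $\zeta(\lambda')-\zeta(\lambda)=u$. For fixed $u$, the theorem gives
\begin{equation}\label{eq:edge}
\lambda'-\lambda=\h\,v_\lambda(u)+O(\h^2).
\end{equation}
It also shows that distinct eigenvalues in $Q$ are at distance at least $\h/C$.
Taking $u=e$, we see that $\ell$ increases by one from an eigenvalue to the next
in its column.

By~\eqref{eq:edge}, the type of an edge does not depend on the labelling. Hence,
when an edge is translated through overlapping boxes along a path of good
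values, its type follows the identification of the groups $L_c$. This is the
theorem of~\cite{VN}. For $n=2$, an algorithm that computes labellings from the
point set $\Sigma_\h$ is given in~\cite{DHV}.

\subsection{Pushing edges through a wall}

Let $\sigma$ be admissible, and fix labellings in disjoint boxes $Q_\pm$ around
$c_\pm$. For small $\delta>0$, let
\[
\mathcal{C}_\h(\delta)=\{j\in\Z^{n-1}:\ |\h(j+\tau_\h)-x_0|\leq\delta\}.
\]
Each of these columns meets both boxes when $\h$ is small.

\begin{defi}
Let $j\in\mathcal{C}_\h(\delta)$. Choose eigenvalues $\lambda_\pm\in Q_\pm$, with
labels $(j,\ell_\pm)$. Let $d$ be the number of eigenvalues in column $j$ from
$\lambda_-$ to $\lambda_+$, both included. The \emph{defect} is the integer
\begin{equation}\label{eq:defect}
\Delta_\h(j)=\ell_+-\ell_-+1-d .
\end{equation}
\end{defi}

It does not depend on the choice of $\lambda_\pm$. Changing the labellings adds
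to it an affine function of $j$ with integer coefficients.

To \emph{push} an edge is to move both of its ends up their columns by the same
number of places. By~\eqref{eq:defect}, an edge of type $(\nu,s)$ starting in
column $j$ of $Q_-$ arrives in $Q_+$ with type
\begin{equation}\label{eq:push}
\bigl(\nu,\ s+\Delta_\h(j+\nu)-\Delta_\h(j)\bigr).
\end{equation}
We say that the type $(\nu,s)$ \emph{passes} if this does not depend on $j$, for
$j$ and $j+\nu$ in $\mathcal{C}_\h(\delta)$. Pushing downwards is the inverse
operation. An edge is transported along a staircase path by translating it along
the good parts and pushing it along the segments. A cell is transported by
transporting its edges.

We can now state our results. The vector $r$ is that of
Proposition~\ref{prop:r}, computed with the action coordinates used for the
labellings.

\begin{theo}\label{theo:defect}
Let $\hat F$ be a quantum system with torus symmetry, and let $\sigma$ be an
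admissible segment. There exist $\delta>0$ and $\h_0>0$ such that the following
holds for $\h<\h_0$ and $j\in\mathcal{C}_\h(\delta)$.
\begin{enumerate}
\item The number $\Delta_\h(j)-\pair{r}{j}$ depends only on $\h$ and on the class
of $j$ modulo $\cP$.
\item If $X$ contains exactly one exceptional orbit, then $-2\pi r\in\T$ is the
positive generator of its stabilizer, and there exists $b_\h\in\R$ such that
\[
\Delta_\h(j)=\lfloor\pair{r}{j}+b_\h\rfloor .
\]
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:main}
Let $\hat F$ be a quantum system with torus symmetry.
\begin{enumerate}
\item Let $\gamma$ be a staircase path, and let $u$ be a type at its origin with
$\nu(u)\in\cP_\gamma$. For small $\h$, transport along $\gamma$ takes every edge
of type $u$ to an edge of type $T_\gamma u$. In particular, around a loop, the
edge comes back with type $u+\pair{E_\gamma}{\nu(u)}e$.
\item Let $\sigma$ be admissible and $u\in L_{c_-}$. For small $\h$, if $u$
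passes, then it arrives with type $T_\sigma u$, so that
$\pair{r}{\nu(u)}\in\Z$.
\item If $X$ contains exactly one exceptional orbit, then for small $\h$ the type
$u$ passes if and only if $\nu(u)\in\cP$.
\end{enumerate}
\end{theo}

\section{Ladder operators}
\label{sec:ladder}

In this section $\sigma$ is a fixed admissible segment. The whole analysis is
contained in the following inequality.

\begin{prop}\label{prop:ineq}
Let $a$ be a function of weight $\nu$ such that $\frac1i\{\bar a,a\}>0$ at every
zero of $a$ in $X$. There exists $\delta>0$ such that, for small $\h$ and all
$j\in\mathcal{C}_\h(\delta)$,
\[
\Delta_\h(j+\nu)-\Delta_\h(j)\leq s(a).
\]
\end{prop}

Let $u_\pm=(\nu,s_\pm(a))$. We first normalize $a$ near $\partial X$. On a small
saturated neighborhood of $\Lambda_{c_\pm}$ we can write
$a=\exp(i\pair{u_\pm}{\theta}+\varphi_\pm)$, where $\varphi_\pm$ is smooth,
complex valued and $\T$-invariant. Multiply $a$ by
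$\exp(-\chi_\pm(F)\varphi_\pm)$, where $\chi_\pm$ is a cutoff equal to $1$ near
$c_\pm$. This changes neither the weight, nor the classes $u_\pm$, nor $a$ near
its zeros. So we may assume that
\begin{equation}\label{eq:normal}
a=e^{i\pair{u_\pm}{\theta}}\quad\text{near }\Lambda_{c_\pm}.
\end{equation}

Let $A$ be an operator with principal symbol $a$, in the algebra $\cA$ of the
Appendix. We write $\Pi_j$ for the spectral projector of $\hat J$ onto
$\h(j+\tau_\h)$, and $\Pi(K)$ for that of $\hat F$ onto a set $K$.

\begin{lemm}\label{lemm:ladder}
There exist a compact neighborhood $K$ of $\sigma$, neighborhoods $K_\pm$ of
$c_\pm$, and a constant $C$ such that, for small $\h$:
\begin{enumerate}
\item $\|[\hat H,A]\|\leq C\h$;
\item $\|(1-\Pi_{j+\nu})A\Pi_j\|\leq C\h$ for all $j$;
\item if $\lambda\in\Sigma_\h\cap K_\pm$, if $(\lambda,\lambda')$ is the edge of
type $u_\pm$, and if $\psi$ is a unit eigenvector for $\lambda$, then $A\psi$ is
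within $C\h$ of the eigenspace of $\lambda'$;
\item $\|A\psi\|\geq C^{-1}\h^{1/2}\|\psi\|$ for all $\psi$ in the range of
$\Pi(K)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first item follows from (A2). Since $\cX_{J_k}a=i\nu_ka$, we have
$[\hat J_k,A]=\h\nu_kA+O(\h^2)$, and so
\[
\bigl(\hat J_k-\h(j+\nu+\tau_\h)_k\bigr)A\Pi_j=O(\h^2).
\]
On the range of $1-\Pi_{j+\nu}$, the joint spectrum of $\hat J$ is at distance at
least $\h$ from $\h(j+\nu+\tau_\h)$. This gives the second item.

Let $v_k$ be a compactly supported function equal near $c_\pm$ to the $k$-th
component of $c\mapsto v_c(u_\pm)$. By~\eqref{eq:v} and~\eqref{eq:normal}, the
principal symbol of $\h^{-1}[\hat F_k,A]-Av_k(\hat F)$ vanishes near
$\Lambda_{c_\pm}$. Lemma~\ref{lemm:local} and~\eqref{eq:edge} give
\[
\hat F_kA\psi=(\lambda_k+\h v_k(\lambda))A\psi+O(\h^2)
=\lambda'_kA\psi+O(\h^2).
\]
All the other joint eigenvalues are at distance at least $\h/C$ from $\lambda'$.
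The third item follows from the spectral theorem.

Finally, for a large constant $R$, the function $\frac1i\{\bar a,a\}+R|a|^2$ is
positive on $X$. By properness it is positive on $F^{-1}(K)$, for some compact
neighborhood $K$ of $\sigma$. It is the principal symbol of
$\h^{-1}[A^*,A]+RA^*A$. By Lemma~\ref{lemm:local}, there is $\eta>0$ such that,
on the range of $\Pi(K)$,
\[
\eta\|\psi\|^2\leq\h^{-1}\bigl(\|A\psi\|^2-\|A^*\psi\|^2\bigr)+R\|A\psi\|^2
\leq(\h^{-1}+R)\|A\psi\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
Take $\delta$ small and $j\in\mathcal{C}_\h(\delta)$. In column $j$, let
$\lambda_\pm$ be an eigenvalue whose ordinate $E_\pm$ is closest to $y_\pm$, and
let $(j,\ell_\pm)$ be its label. Let $(\lambda_\pm,\lambda'_\pm)$ be the edge of
type $u_\pm$. The point $\lambda'_\pm$ lies in column $j+\nu$, and its ordinate
is $E'_\pm=E_\pm+O(\h)$.

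Let $V$ be the sum of the eigenspaces of column $j$ with ordinates in
$[E_-,E_+]$. Let $V'$ be the sum of those of column $j+\nu$ with ordinates in
$[E'_-,E'_+]$. Denote the orthogonal projectors by $P$ and $P'$. We claim that
\begin{equation}\label{eq:claim}
\|(1-P')AP\|=O(\h^{2/3}),
\end{equation}
uniformly in $j$. Write $P=P_0+P_1$, where $P_1$ corresponds to the ordinates
within $\h^{1/3}$ of $E_-$ or $E_+$.

\medskip
\noindent\textbf{Step 1. Eigenvalues near the ends.}
The range of $P_1$ is spanned by $O(\h^{-2/3})$ orthonormal eigenvectors, with
eigenvalues in $K_\pm$. Consider one of them, say $\psi$, at the lower end. Its
label is $(j,\ell)$ with $\ell\geq\ell_-$. By item 3 of
Lemma~\ref{lemm:ladder}, $A\psi$ is within $C\h$ of the eigenspace with label
$(j+\nu,\ell+s_-(a))$. The corresponding eigenvalue is close to $c_-$ and is not
below $\lambda'_-$, so this eigenspace is contained in $V'$. Thus
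$\|(1-P')A\psi\|\leq C\h$. The upper end is treated in the same way. Bounding the
operator norm by the Hilbert--Schmidt norm, we get
\[
\|(1-P')AP_1\|=O(\h\cdot\h^{-1/3})=O(\h^{2/3}).
\]

\noindent\textbf{Step 2. The other eigenvalues.}
These include all the eigenvalues in the wall. By item 2 of
Lemma~\ref{lemm:ladder}, it is enough to estimate $Y=\Pi_{j+\nu}(1-P')AP_0$. Let
$E_0$ be the midpoint of $[E_-,E_+]$ and $\rho$ its half-length. We have
$|\hat H-E_0|\leq\rho-\h^{1/3}$ on the range of $P_0$, and
$|\hat H-E_0|\geq\rho-C\h$ on the range of $\Pi_{j+\nu}(1-P')$. All the
projectors commute with $\hat H$, so
\[
(\hat H-E_0)Y=Y(\hat H-E_0)P_0+\Pi_{j+\nu}(1-P')[\hat H,A]P_0 .
\]
Taking norms and using item 1, we find
\[
(\rho-C\h)\|Y\|\leq(\rho-\h^{1/3})\|Y\|+C\h .
\]
Hence $\|Y\|=O(\h^{2/3})$, and~\eqref{eq:claim} is proved.

\medskip
\noindent\textbf{Step 3. Counting.}
The space $V$ lies in the range of $\Pi(K)$. Since $\h^{2/3}=o(\h^{1/2})$,
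item 4 and~\eqref{eq:claim} show that $P'A:V\to V'$ is injective for small $\h$.
So $\dim V\leq\dim V'$. By~\eqref{eq:defect},
\begin{align*}
\dim V&=\ell_+-\ell_-+1-\Delta_\h(j),\\
\dim V'&=\ell_+-\ell_-+s(a)+1-\Delta_\h(j+\nu),
\end{align*}
and the inequality follows.
\end{proof}

\section{Recovering parallel transport and isotropy from the joint spectrum}
\label{sec:recover}

Put $f(j)=\Delta_\h(j)-\pair{r}{j}$. We apply Proposition~\ref{prop:ineq} to
finitely many functions, and we decrease $\delta$ finitely many times.

\begin{proof}[Proof of Theorem~\ref{theo:defect}]
\textbf{Step 1. Periodicity.}
Let $\nu$ be an element of a basis of $\cP$. By Lemma~\ref{lemm:functions}, there
is a function $a$ of weight $\nu$ with no zero in $X$, and $s(a)=\pair{r}{\nu}$.
Proposition~\ref{prop:ineq} applies to both $a$ and $\bar a$. It gives
$f(j+\nu)\leq f(j)$ and $f(j-\nu)\leq f(j)$. Hence $f(j+\nu)=f(j)$ for
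$j\in\mathcal{C}_\h(\delta)$, after decreasing $\delta$.

Two elements of $\mathcal{C}_\h(\delta/2)$ that are congruent modulo $\cP$ can be
joined by steps in the basis of $\cP$, staying at bounded distance from the
straight segment between them. This proves the first item.

\medskip
\noindent\textbf{Step 2. The slope at an exceptional orbit.}
Suppose that $X$ contains exactly one exceptional orbit $O$, with stabilizer
$\Gamma$ of order $m$. Let $\nu$ and $a$ be as in the second part of
Lemma~\ref{lemm:functions}. The group $\Z^{n-1}/\cP$ is the character group of
$\Gamma$. It is cyclic of order $m$, and generated by $\nu$.

Let $a_1$ be a function of weight $m\nu$ with no zero in $X$. The function
$a^m\bar a_1$ has weight $0$, and its only zero in $S$ is the image of $O$. Near
this point it is a non-vanishing multiple of $z^m$, which is a local coordinate
on $S$. Therefore $s(a^m\bar a_1)=\varepsilon$ with $\varepsilon=\pm1$, that is,
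\begin{equation}\label{eq:slope}
s(a)=\pair{r}{\nu}+\varepsilon/m .
\end{equation}
By Proposition~\ref{prop:ineq}, the number
\[
k(j):=s(a)-\bigl(\Delta_\h(j+\nu)-\Delta_\h(j)\bigr)
=\varepsilon/m-\bigl(f(j+\nu)-f(j)\bigr)
\]
is a non-negative integer. By Step 1, its sum over $j,j+\nu,\dots,j+(m-1)\nu$
equals $\varepsilon$. So $\varepsilon=1$, one term of the sum equals $1$, and all
the others vanish.

Now evaluate characters at $-2\pi r\in\T$. Those of $\cP$ give $1$, because
$\pair{r}{\cdot}$ takes integer values on $\cP$. The character $\nu$ gives
$e^{2\pi i/m}$, by~\eqref{eq:slope}. The positive generator of $\Gamma$ has the
same values, so it equals $-2\pi r$.

\medskip
\noindent\textbf{Step 3. The shape of the defect.}
View $f$ as a function on the cyclic group $\Z^{n-1}/\cP$. By Step 2, it increases
by $1/m$ at $m-1$ of the $m$ steps $j\mapsto j+\nu$ around this group. So its
values lie in an interval of length $(m-1)/m$. Let $b_\h$ be its maximum. The
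integer $\Delta_\h(j)$ then satisfies
\[
\pair{r}{j}+b_\h-1<\Delta_\h(j)\leq\pair{r}{j}+b_\h ,
\]
which is the desired formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $\nu\in\cP$, Theorem~\ref{theo:defect} gives
$\Delta_\h(j+\nu)-\Delta_\h(j)=\pair{r}{\nu}$. By~\eqref{eq:push}, the type
$(\nu,s)$ passes and becomes $T_\sigma(\nu,s)$. Along paths of good values, the
quantum and classical transports agree by~\eqref{eq:edge}. The weight never
changes along the way, so the first item follows by composition.

Suppose now that $\Delta_\h(j+\nu)-\Delta_\h(j)$ is a constant $d$. Let $N_0$ be
the index of $\cP$, so that $N_0\nu\in\cP$. Summing over $N_0$ consecutive steps,
which fit in $\mathcal{C}_\h(\delta)$ for small $\h$, we get
$N_0d=\pair{r}{N_0\nu}$. This is the second item.

With a single exceptional orbit, $-2\pi r$ generates the stabilizer. So
$\pair{r}{\nu}\in\Z$ if and only if $\nu\in\cP$, and the third item follows from
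the first two.
\end{proof}

\begin{coro}\label{coro:sum}
Let $\sigma$ be an admissible segment all of whose fibers are connected.
\begin{enumerate}
\item If the action is free on $X$, then for small $\h$ every labelling near $c_-$
extends, by counting along the columns, to a labelling near $c_+$.
\item Suppose that $X$ contains exceptional orbits $O_1,\dots,O_k$, with
$k\geq1$, lying in distinct fibers. Then for small $\h$
\[
\Delta_\h(j)=\sum_{i=1}^k\lfloor\pair{r_i}{j}+b_{i,\h}\rfloor ,
\]
where $-2\pi r_i$ is the positive generator of the stabilizer of $O_i$.
\end{enumerate}
\end{coro}

\begin{proof}
In the first case $\cP=\Z^{n-1}$. So $\Delta_\h$ is affine with integer
coefficients, and a change of labelling near $c_+$ removes it. In the second
case, Sard's theorem allows us to cut $\sigma$ at good values into admissible
segments, each carrying one exceptional orbit. The defect is additive under
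concatenation.
\end{proof}

\begin{rema}
Theorem~\ref{theo:defect} is also an inverse spectral result. Modulo $\Z^{n-1}$,
the vector $r$ is the slope of $\Delta_\h$, which is obtained by counting points.
Thus the joint spectrum near $\sigma$ determines the stabilizer of a single
exceptional orbit and its action on the slice. For $n=2$ this is the Seifert
invariant of the orbit. Columns, labels and counts are unchanged if each
eigenvalue is moved by $o(\h)$, so this precision is enough.
\end{rema}

\begin{rema}
When several exceptional orbits lie in the same fiber, Theorem~\ref{theo:main}
still gives the holonomy. It places the set of passing weights between $\cP$ and
$\{\nu:\pair{r}{\nu}\in\Z\}$, and we do not determine this set further.
\end{rema}

\section{An example: the $p:-q$ resonance}
\label{sec:example}

We return to Example~\ref{ex:res}, above the rectangle
$B=[-1,1]\times[-\frac14,\frac14]$.

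To quantize it, replace $H$ by $\chi H+(1-\chi)|z|^2$, where $\chi$ is a radial
cutoff equal to $1$ on a large ball. On the set $\{|J|\leq1\}$, the function $H$
tends to infinity with $|z|$, so nothing changes above $B$. The Weyl
quantizations of the two functions commute, because $J$ is quadratic. The
spectrum of $\hat J$ is $\h(\Z+\frac{p-q}2)$. We thus have a quantum system with
torus symmetry.

The invariant $w$ identifies each quotient $J^{-1}(x)/\T$ with $\C$, and
$H=\frac12|w+i|^2-\frac12$. The level curves of $H$ are circles, so all fibers
above $B$ are connected. The values with $y\neq0$ are good, and the corresponding
circle surrounds $w=0$ exactly when $y>0$. Above the half-line $\{y=0,\ x>0\}$
lies the orbit $z_2=0$, with stabilizer of order $p$. Above $\{y=0,\ x<0\}$ lies
the orbit $z_1=0$, with stabilizer of order $q$.

For $y\neq0$, let $\alpha_1$ and $\alpha_2$ be the classes of $d\arg z_1$ and
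$d\arg z_2$. Their weights are $p$ and $-q$. Since $\frac1i\{\bar w,w\}>0$ where
$w\neq0$, the flow of $H$ runs counterclockwise along the circles. Hence
\[
q\alpha_1+p\alpha_2=[d\arg w]=
\begin{cases}0&\text{if }y<0,\\ e&\text{if }y>0.\end{cases}
\]
Choose integers $k,l$ with $kp-lq=1$. On both sides of the line $y=0$, we use the
basis $(k\alpha_1+l\alpha_2,\ e)$. In this basis,
\[
\alpha_1=(p,0),\quad\alpha_2=(-q,0)\quad\text{for }y<0,\qquad
\alpha_1=(p,-l),\quad\alpha_2=(-q,k)\quad\text{for }y>0.
\]
The function $z_1$ has no zero above $\{x>0\}$, and $z_2$ has none above
$\{x<0\}$. Proposition~\ref{prop:r} therefore gives $r=-l/p$ for the right
half-line, and $r=-k/q$ for the left one. Our theorems yield the following.

\begin{prop}
For the $p:-q$ resonance and small $\h$, the defects at the right and left
half-lines are
\[
\Delta_\h(j)=\Bigl\lfloor b_\h-\frac{lj}{p}\Bigr\rfloor
\qquad\text{and}\qquad
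\Delta_\h(j)=\Bigl\lfloor b'_\h-\frac{kj}{q}\Bigr\rfloor ,
\]
for some $b_\h,b'_\h\in\R$. A cell of width $\nu$ passes the right half-line if
and only if $p$ divides $\nu$, and the left one if and only if $q$ divides $\nu$.
After a counterclockwise turn around the origin, an edge of type $(pq,0)$ comes
back with type $(pq,1)$. The quantum fractional monodromy is
\[
-\frac lp+\frac kq=\frac1{pq}.
\]
\end{prop}

For the $1:-2$ resonance, the increments of the defect at the left half-line
alternate between two consecutive integers. So an elementary cell arrives in two
different shapes, according to the parity of its column, while the double cell
arrives in one shape and returns with the shear $1/2$. This is the behavior
reported in~\cite{NSZ1,NSZ2}.

\appendix
\section{Semiclassical operators}

In the pseudodifferential case, $\cA$ denotes the algebra of operators whose
symbols have an expansion in powers of $\h$ and are compactly supported modulo
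$O(\h^\infty)$ terms that decay rapidly in phase space. The symbols of the
$\hat F_k$ also have such an expansion, in a class defined by an order function.
In the Berezin--Toeplitz case, $\h$ is the inverse of a positive integer, and
$\cA$ consists of all Berezin--Toeplitz operators. We use the following standard
facts.

\begin{itemize}
\item[(A1)] The elements of $\cA$ are bounded uniformly in $\h$. The principal
symbol is a surjective $*$-homomorphism $\cA\to C_c^\infty(M;\C)$, with kernel
$\h\cA$.
\item[(A2)] Let $A\in\cA$, and let $B$ be in $\cA$ or be one of the $\hat F_k$.
Let $a$ and $b$ be their principal symbols. Then $BA$ and $\frac i\h[B,A]$ belong
to $\cA$, and the principal symbol of the latter is $\{b,a\}$.
\item[(A3)] If $f\in C_c^\infty(\R^n)$, then $f(\hat F)\in\cA$, with principal
symbol $f\circ F$.
\end{itemize}

For pseudodifferential operators, see~\cite{Cha}, \cite[Chapters~7 and~8]{DS}
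and~\cite{Zw}. For Berezin--Toeplitz operators, see~\cite{Ch1}, and
\cite[Section~7.1]{LFV} for the joint functional calculus. In the latter case we
choose the sign of $\omega$ so that (A2) holds.

\begin{lemm}\label{lemm:local}
Let $K\subset\R^n$ be compact, and let $A\in\cA$ have principal symbol $a$.
\begin{enumerate}
\item If $a$ vanishes near $F^{-1}(K)$, then $\|A\,\Pi(K)\|=O(\h)$.
\item If $A$ is selfadjoint and $a>0$ on $F^{-1}(K)$, then there is $\eta>0$ such
that $\pair{A\psi}{\psi}\geq\eta\|\psi\|^2$ on the range of $\Pi(K)$, for small
$\h$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $f$ be a real cutoff, equal to $1$ on $K$ and supported close to $K$. Then
$f(\hat F)\Pi(K)=\Pi(K)$. In the first case, since $F$ is proper, the principal
symbol of $Af(\hat F)$ vanishes, and we conclude by (A1).

In the second case, choose $\eta$ and $f$ so that $a>2\eta$ on the support of
$f\circ F$. Let $B\in\cA$ have principal symbol $(f\circ F)\sqrt{a-2\eta}$. Then
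$f(\hat F)(A-2\eta)f(\hat F)=B^*B+O(\h)$, which gives the inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEL} H.~W. Broer, K.~Efstathiou and O.~V. Lukina. A geometric fractional
monodromy theorem. \emph{Discrete Contin. Dyn. Syst. Ser. S} 3 (2010).

\bibitem{Cha} A.-M. Charbonnel. Comportement semi-classique du spectre conjoint
d'op\'erateurs pseudodiff\'erentiels qui commutent. \emph{Asymptotic Anal.} 1
(1988).

\bibitem{Ch1} L.~Charles. Berezin--Toeplitz operators, a semi-classical approach.
\emph{Comm. Math. Phys.} 239 (2003).

\bibitem{Ch2} L.~Charles. Quasimodes and Bohr--Sommerfeld conditions for the
Toeplitz operators. \emph{Comm. Partial Differential Equations} 28 (2003).

\bibitem{Ch3} L.~Charles. Toeplitz operators and Hamiltonian torus actions.
\emph{J. Funct. Anal.} 236 (2006).

\bibitem{CV} Y.~Colin de Verdi\`ere and S.~V\~u Ng\d{o}c. Singular
Bohr--Sommerfeld rules for 2D integrable systems. \emph{Ann. Sci. \'Ecole Norm.
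Sup.} 36 (2003).

\bibitem{CD} R.~Cushman and J.~J. Duistermaat. The quantum mechanical spherical
pendulum. \emph{Bull. Amer. Math. Soc.} 19 (1988).

\bibitem{DHV} M.~Dauge, M.~A. Hall and S.~V\~u Ng\d{o}c. Asymptotic lattices, good
labellings, and the rotation number for quantum integrable systems.
\emph{Discrete Contin. Dyn. Syst.} 42 (2022).

\bibitem{DK} C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a
perturbation, III. \emph{SIAM J. Numer. Anal.} 7 (1970).

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand. \emph{Spectral Asymptotics in the
Semi-Classical Limit}. Cambridge University Press, 1999.

\bibitem{Du} J.~J. Duistermaat. On global action-angle coordinates. \emph{Comm.
Pure Appl. Math.} 33 (1980).

\bibitem{EB} K.~Efstathiou and H.~W. Broer. Uncovering fractional monodromy.
\emph{Comm. Math. Phys.} 324 (2013).

\bibitem{ECS} K.~Efstathiou, R.~H. Cushman and D.~A. Sadovski\'i. Fractional
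monodromy in the $1:-2$ resonance. \emph{Adv. Math.} 209 (2007).

\bibitem{Gi} A.~Giacobbe. Fractional monodromy: parallel transport of homology
cycles. \emph{Differential Geom. Appl.} 26 (2008).

\bibitem{HFZ} M.~S. Hansen, F.~Faure and B.~I. Zhilinski\'i. Fractional monodromy
in systems with coupled angular momenta. \emph{J. Phys. A} 40 (2007).

\bibitem{Ho} L.~H\"ormander. Pseudo-differential operators and non-elliptic
boundary problems. \emph{Ann. of Math.} 83 (1966).

\bibitem{Ka} T.~Kawasaki. The Riemann--Roch theorem for complex V-manifolds.
\emph{Osaka J. Math.} 16 (1979).

\bibitem{LFV} Y.~Le Floch and S.~V\~u Ng\d{o}c. The inverse spectral problem for
quantum semitoric systems. arXiv:2104.06704.

\bibitem{ME} N.~Martynchuk and K.~Efstathiou. Parallel transport along Seifert
manifolds and fractional monodromy. \emph{Comm. Math. Phys.} 356 (2017).

\bibitem{Ne} N.~N. Nekhoroshev. Fractional monodromy in the case of arbitrary
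resonances. \emph{Sb. Math.} 198 (2007).

\bibitem{NSZ1} N.~N. Nekhoroshev, D.~A. Sadovski\'i and B.~I. Zhilinski\'i.
Fractional monodromy of resonant classical and quantum oscillators. \emph{C. R.
Math. Acad. Sci. Paris} 335 (2002).

\bibitem{NSZ2} N.~N. Nekhoroshev, D.~A. Sadovski\'i and B.~I. Zhilinski\'i.
Fractional Hamiltonian monodromy. \emph{Ann. Henri Poincar\'e} 7 (2006).

\bibitem{SZ} D.~A. Sadovski\'i and B.~I. Zhilinski\'i. Hamiltonian systems with
detuned $1:1:2$ resonance: manifestation of bidromy. \emph{Ann. Physics} 322
(2007).

\bibitem{SMPJJ} D.~Sugny, P.~Marde\v{s}i\'c, M.~Pelletier, A.~Jebrane and H.~R.
Jauslin. Fractional Hamiltonian monodromy from a Gauss--Manin monodromy.
\emph{J. Math. Phys.} 49 (2008).

\bibitem{VN} S.~V\~u Ng\d{o}c. Quantum monodromy in integrable systems.
\emph{Comm. Math. Phys.} 203 (1999).

\bibitem{Zh} B.~I. Zhilinski\'i. Interpretation of quantum Hamiltonian monodromy in
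terms of lattice defects. \emph{Acta Appl. Math.} 87 (2005).

\bibitem{Zw} M.~Zworski. \emph{Semiclassical Analysis}. American Mathematical
Society, 2012.

\end{thebibliography}
\end{document}
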